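# Widom factors on a Jordan arc via the involution that exchanges its two sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpan proved that the constant $\nu$ governing extremal polynomials on a $C^{2+}$ Jordan arc satisfies $1<\nu\le 2$. He also characterized equality and improved Widom's bound for weighted Chebyshev polynomials. We give short proofs of these results from textbook facts. The two sides of the arc define an involution $\sigma$ of the unit circle, and $\nu$ is the geometric mean of the function $1+|\sigma'|$, whose arithmetic mean is $2$. The same involution gives a short proof of the Christiansen–Simon–Zinchenko conjecture for all $C^{2+}$ arcs and upper semicontinuous weights. That conjecture was previously known for analytic arcs.

## 1. Introduction

Let $\Gamma$ be a $C^{2+}$ Jordan arc. This means that $\Gamma$ has an injective parametrization $\gamma\in C^{2+\alpha}[-1,1]$, with $0<\alpha<1$ and $\gamma'\neq0$. Let $\Gamma_0$ be the arc without its endpoints, $c$ its logarithmic capacity, and $\mu_\Gamma$ its equilibrium measure. The Green function
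$$g(z)=\int\log|z-\zeta|\,d\mu_\Gamma(\zeta)-\log c$$
vanishes on $\Gamma$. If $g'_\pm$ are its two normal derivatives on $\Gamma_0$, then $d\mu_\Gamma=\omega\,ds$, where $2\pi\omega=g'_++g'_-$. Put
$$S(\rho)=\exp\int\log\rho\,d\mu_\Gamma,\qquad \nu=2\pi c\,S(\omega).$$
This is the constant $\nu(\mu_\Gamma)$ of [1]. Its equivalent variational definition is checked in Section 6.

A *weight* is a bounded upper semicontinuous function $\rho:\Gamma\to[0,\infty)$. Let $\mathcal P_n$ be the set of polynomials of degree $n$ with leading coefficient $c^{-n}$. The Widom factors are
$$W_n(\rho)=\inf_{P\in\mathcal P_n}\sup_\Gamma\rho|P|,\qquad W_{2,n}(\mu)=\inf_{P\in\mathcal P_n}\|P\|_{L^2(\mu)} .$$

**Theorem 1.** *We have $1<\nu\le2$, and the following are equivalent:*

- *(a) $\nu=2$;*
- *(b) $g'_+=g'_-$ everywhere on $\Gamma_0$;*
- *(c) $\Gamma$ is a line segment.*

**Theorem 2.** *For every weight, $\limsup_{n\to\infty}W_n(\rho)\le\nu S(\rho)$.*

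**Theorem 3.** *For every weight, $\lim_{n\to\infty}W_n(\rho)=\nu S(\rho)$.*

### Previous results

Widom [7] proved that $\limsup W_n(\rho)\le 2S(\rho)$. He also proved that
$$W_{2,n}(p\,\mu_\Gamma)^2\to\nu S(p)\qquad\text{if } 0\le p\in L^1(\mu_\Gamma)\text{ and } S(p)>0. \tag{1}$$
Buchecker [2] extended (1) to $C^{1+}$ arcs and general measures.

Alpan's main theorem [1, Theorem 1.1] is Theorem 1 without (c). He also proved $\limsup W_n(\rho)\le\sqrt{2\nu}\,S(\rho)$ [1, Theorem 1.3], and showed that $\nu<2$ when $\Gamma_0$ is not analytic [1, Theorem 1.4]. Since $\nu\le\sqrt{2\nu}$ and a segment is analytic, Theorems 1 and 2, together with (1), contain every result of [1].

Christiansen, Eichinger and Rubin [4] obtained (c) from Stahl's theory of sets of minimal capacity. Christiansen, Simon and Zinchenko [5, Conjecture 3.4] conjectured that $W_n(1)\to\nu$ for smooth arcs.

Buchecker, Eichinger, Rubin and Wennman [3] proved this conjecture for analytic arcs, and proved Theorem 2 with $\rho=1$ for $C^{2+}$ arcs. They remark that their proof can accommodate continuous weights. They also write $\log\nu$ as an entropy integral and note that this gives $1<\nu\le2$. This is the shortest earlier route to those inequalities that I know.

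### What is new

Theorem 3 is, to my knowledge, new for non-analytic arcs. For Theorems 1 and 2 the contribution is a simpler proof.

| Step | Earlier proofs | This paper |
|---|---|---|
| $1<\nu\le2$ and (a)⇔(b) | Uniqueness and boundary regularity of a weighted Hardy space extremal [1], or an outer function and its entropy integral [3] | The arithmetic–geometric mean inequality |
| (b)⇒(c) | Continuation of $g$ across the arc and Stahl's theory [1, 4] | Comparison of Fourier coefficients |
| Upper bound | Widom's asymptotics for weighted Faber polynomials [7, Lemma 11.2] and Hölder regularity of outer functions [1, 3] | One factorization and Weierstrass approximation |
| Lower bound | Discrete orthogonal polynomials and dual Faber polynomials, for analytic arcs [3] | The Fejér kernel and one integration by parts |

Formula (5) below is equivalent, by a change of variables, to the entropy formula of [3]. Its advantage is that a single function on the circle then handles all four steps. Opening the arc and using Faber-type trial polynomials are Widom's ideas [7, §11]. The optimal way to divide the trial function between the two sides appears in [3].

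Sections 2 and 3 are the complete proof of Theorem 1, and Section 4 proves Theorem 2. These sections use no Hardy spaces, no outer functions, and no result of [1–5, 7]. Their one substantial input is the following classical theorem, which already underlies the definition of $g'_\pm$.

**Kellogg–Warschawski theorem** [6, Theorems 2.6, 3.5, 3.6]. *Let $f$ map the unit disc $\mathbb D$ conformally onto the interior of a $C^{2+\alpha}$ Jordan curve. Then $f$, $f'$ and $f''$ extend continuously to $\overline{\mathbb D}$, where $f$ is injective and $f'\ne0$.*

## 2. The involution

Let $m$ be normalized arc length on the unit circle $\mathbb T$, and write $G(v)=\exp\int\log v\,dm$ for the geometric mean. All statements are invariant under complex affine maps, so we assume $\gamma(\pm1)=\pm2$.

**Opening the arc.** The set $L=\{u:u+1/u\in\Gamma\}$ is a $C^{2+\alpha}$ Jordan curve. To see this, note that $(4-\gamma(x)^2)/(1-x^2)$ is a product of two divided differences of $\gamma$. It is therefore zero-free and of class $C^{1+\alpha}$ on $[-1,1]$, and it has a square root $\beta$ with the same properties. Put
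$$u(\theta)=\tfrac12\big(\gamma(\cos\theta)+i\sin\theta\,\beta(\cos\theta)\big).$$
Then $u(\theta)$ and $u(-\theta)$ are the two roots of $u+1/u=\gamma(\cos\theta)$, and they are distinct unless $\sin\theta=0$. So $u$ parametrizes $L$ injectively modulo $2\pi$. Differentiating the equation gives $u'=iu\,\gamma'(\cos\theta)/\beta(\cos\theta)$, which is zero-free and of class $C^{1+\alpha}$, as required.

The map $u\mapsto u+1/u$ is an unbranched double covering over the simply connected domain $\overline{\mathbb C}\setminus\Gamma$. Hence it maps each side of $L$ conformally onto that domain. In particular, $0$ lies inside $L$. Let $f$ map $\mathbb D$ conformally onto the interior of $L$, with $f(0)=0$ and $f'(0)>0$. Then
$$\Psi=f+1/f$$
maps $\mathbb D$ conformally onto $\overline{\mathbb C}\setminus\Gamma$. By conformal invariance, $g(\Psi(w))=-\log|w|$, we have $\Psi(w)=c/w+O(1)$ at $0$, and $\Psi$ carries $m$ to $\mu_\Gamma$. Thus $S(\rho)=G(\rho\circ\Psi)$.

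**Exchanging the sides.** Define $\sigma:\mathbb T\to\mathbb T$ by
$$f(\sigma(w))=1/f(w).$$
This is a $C^2$ involution. It reverses orientation, since $f$ and $1/f$ wind around $0$ in opposite directions. The preimages of $\Psi(w)\in\Gamma$ are $w$ and $\sigma(w)$. Put
$$J=1+|\sigma'|.$$
Since $\sigma$ is a diffeomorphism of the circle, $|\sigma'|>0$ and $\int|\sigma'|\,dm=1$. Hence
$$J>1,\qquad \int J\,dm=2. \tag{2}$$
Write $w^*=\sigma(w)$, and $v^*=v\circ\sigma$ for a function $v$ on $\mathbb T$. Since $\sigma$ is an involution, $|\sigma'|^*=1/|\sigma'|$. Hence
$$J^*|\sigma'|=J,\qquad \frac1J+\frac1{J^*}=1. \tag{3}$$

## 3. Proof of Theorem 1

At a point $\Psi(w)\in\Gamma_0$, the two normal derivatives of $g$ are
$$\frac1{|\Psi'(w)|}\qquad\text{and}\qquad\frac1{|\Psi'(w^*)|}=\frac{|\sigma'(w)|}{|\Psi'(w)|}, \tag{4}$$
where the equality comes from differentiating $\Psi\circ\sigma=\Psi$. Thus $2\pi\,\omega\circ\Psi=J/|\Psi'|$.

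On $\mathbb T$ we have $|\Psi'|=|wf'/f|\cdot|\Psi^2-4|^{1/2}$. The first factor has geometric mean $1$, because $wf'/f$ is zero-free on $\overline{\mathbb D}$ and equals $1$ at $0$. The second has geometric mean $c$, because $g(\pm2)=0$. Therefore
$$\boxed{\ \nu=c\,G(J/|\Psi'|)=G(J).\ } \tag{5}$$
By (2) and the arithmetic–geometric mean inequality,
$$1<G(J)\le\int J\,dm=2 .$$
Equality holds exactly when the continuous function $J$ is constant, that is, when $|\sigma'|\equiv1$. By (4), this is condition (b). **This proves Alpan's main theorem.**

If $|\sigma'|\equiv1$, then $\sigma(w)=\lambda^2/w$ for some $\lambda\in\mathbb T$, so $\Psi(w)=\Psi(\lambda^2/w)$ on $\mathbb T$. The left side has no Fourier coefficients of index below $-1$, and the right side has none of index above $1$. Comparing the remaining coefficients gives $\Psi(\lambda e^{i\theta})=c_0+2c\lambda^{-1}\cos\theta$ for some constant $c_0$. So $\Gamma$ is a segment. Conversely, a segment satisfies (b) by symmetry. ∎

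## 4. Proof of Theorem 2

The Faber polynomials $F_n$ are defined by the expansion at $t=0$
$$-\frac{t\Psi'(t)}{\Psi(t)-z}=\sum_{n\ge0}F_n(z)t^n .$$
Expanding in powers of $z/\Psi(t)$ and using $1/\Psi(t)=t/c+O(t^2)$ shows that $F_n\in\mathcal P_n$.

**Lemma 4.** *As $n\to\infty$, we have $F_n(\Psi(w))=w^{-n}+(w^*)^{-n}+o(1)$ uniformly for $w\in\mathbb T$.*

*Proof.* The divided difference
$$D(t,w)=\frac{f(t)-f(w)}{t-w}=\int_0^1f'\big(w+x(t-w)\big)\,dx$$
has no zeros on $\overline{\mathbb D}\times\overline{\mathbb D}$, and both $D$ and $\partial_tD$ are continuous there. For $w\in\mathbb T$, the relation $f(w^*)=1/f(w)$ gives
$$\Psi(t)-\Psi(w)=\frac{(f(t)-f(w))(f(t)-f(w^*))}{f(t)}=\frac{(t-w)(t-w^*)}{t}\cdot\frac{D(t,w)D(t,w^*)}{D(t,0)} .$$
Take the logarithmic derivative in $t$ and multiply by $-t$:
$$\sum_{n\ge0}F_n(\Psi(w))t^n=1+\frac t{w-t}+\frac t{w^*-t}+E(t,w).$$
Here $E$ is continuous on $\overline{\mathbb D}\times\mathbb T$ and holomorphic in $t\in\mathbb D$. For $n\ge1$, the error in the lemma is therefore $\int E(t,w)t^{-n}\,dm(t)$. This tends to $0$ uniformly in $w$, because $E$ is a uniform limit of trigonometric polynomials on $\mathbb T^2$. ∎

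Let $h(w)=\sum_{k=0}^dh_kw^k$ be a polynomial with $h(0)=1$. For $n>d$, the polynomial $P_n=\sum_{k=0}^d h_kF_{n-k}$ belongs to $\mathcal P_n$. By Lemma 4,
$$P_n(\Psi(w))=w^{-n}h(w)+(w^*)^{-n}h(w^*)+o(1)\quad\text{uniformly on }\mathbb T. \tag{6}$$

It remains to choose $h$. Put $r=\rho\circ\Psi$, so that $r^*=r$, and fix $M>\nu S(\rho)=G(Jr)$. The upper semicontinuous function $\log(Jr)$ is a decreasing limit of continuous functions. By monotone convergence and Weierstrass approximation, it lies below a real trigonometric polynomial with mean $a<\log M$.

Write that trigonometric polynomial as $a+\operatorname{Re}q$, where $q$ is a polynomial with $q(0)=0$. Then $Jr|e^{-q}|\le e^a<M$ on $\mathbb T$. So a Taylor polynomial $h$ of $e^{-q}$ of high enough degree satisfies $h(0)=1$ and $r|h|\le M/J$. Now (6) and (3) give, uniformly on $\mathbb T$,
$$r\,|P_n\circ\Psi|\le\frac MJ+\frac M{J^*}+o(1)=M+o(1).$$
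Hence $\limsup W_n(\rho)\le M$. Let $M\downarrow\nu S(\rho)$. ∎

## 5. Proof of Theorem 3

From here on we use one standard fact about Hardy spaces of the disc [8, Chapter II]. If $v\ge0$ belongs to $L^\infty(m)$ or $L^2(m)$ and $G(v)>0$, then there is an outer function $O$, in $H^\infty$ or $H^2$ respectively, with $|O|=v$ a.e. on $\mathbb T$ and $O(0)=G(v)$.

Put $\xi(w)=w/w^*$. Since $\sigma$ reverses orientation, $\xi(e^{i\theta})=e^{i\tau(\theta)}$ with $\tau\in C^2$ and $\tau'(\theta)=J(e^{i\theta})>1$. The next lemma says that high powers of $\xi$ are almost analytic.

**Lemma 5.** *Let $b\in L^1(m)$. Then $\int A\,b\,\xi^N dm\to0$ as $N\to+\infty$, uniformly for $A$ in the unit ball of $H^\infty$. In particular, $\int b\,\xi^Ndm\to0$ as $N\to\pm\infty$.*

*Proof.* By density and linearity we may assume $b=w^l$ with $l\in\mathbb Z$. Then $Ab=\sum_{j\ge l}a_jw^j$ with $\sum|a_j|^2\le1$.

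For $N>|l|$ and $j\ge l$, the phase $\varphi=j\theta+N\tau(\theta)$ satisfies $\varphi'\ge N+j>0$ and $|\varphi''|\le CN$, where $C=\max|\tau''|$. One integration by parts, with no boundary terms by periodicity, gives
$$\Big|\int w^j\xi^Ndm\Big|\le\frac1{2\pi}\int_0^{2\pi}\frac{|\varphi''|}{(\varphi')^2}\,d\theta\le\frac{CN}{(N+j)^2}.$$
By the Cauchy–Schwarz inequality,
$$\Big|\int Ab\,\xi^Ndm\Big|^2\le C^2N^2\sum_{j\ge l}(N+j)^{-4}\longrightarrow0 .$$
For the last assertion, take $A=1$ and use complex conjugation. ∎

By Theorem 2, it suffices to prove $\liminf W_n(\rho)\ge\nu S(\rho)$ when $S(\rho)>0$. Choose $P_n\in\mathcal P_n$ with
$$M_n:=\sup_\Gamma\rho|P_n|\le W_n(\rho)+1/n .$$
The sequence $M_n$ is bounded, again by Theorem 2. Let $r=\rho\circ\Psi$, let $O$ be the outer function with $|O|=Jr$, and put
$$A_n(w)=w^nP_n(\Psi(w))\,O(w).$$
Then $A_n\in H^\infty$, $A_n(0)=O(0)=\nu S(\rho)$, and $|A_n|\le M_nJ$ a.e. on $\mathbb T$.

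By (3), the function $\eta=O/(O^*|\sigma'|)$ has modulus $1$ a.e. Put $\zeta_n=\eta\,\xi^n$. Since $\Psi^*=\Psi$ and $|\sigma'|^*=1/|\sigma'|$, we have
$$A_n^*\,|\sigma'|=A_n\zeta_n^{-1},\qquad\zeta_n^*=\zeta_n^{-1}.$$
The substitution $w\mapsto w^*$ therefore shows that the moments $I_{n,k}=\int A_n\zeta_n^k\,dm$ satisfy
$$I_{n,k}=I_{n,-k-1}\qquad(k\in\mathbb Z).$$
In particular, $I_{n,-1}=I_{n,0}=A_n(0)=\nu S(\rho)$. For fixed $k\ge1$, Lemma 5 with $b=\eta^k$ gives $I_{n,k}\to0$ as $n\to\infty$. By the symmetry, the same holds for $k\le-2$.

Now fix $d\ge2$ and take the Fejér kernel $K_d(\zeta)=\sum_{|k|<d}(1-|k|/d)\zeta^k$, which is nonnegative on $\mathbb T$. As $n\to\infty$,
$$\Big(2-\frac1d\Big)\nu S(\rho)+o(1)=\Big|\int A_nK_d(\zeta_n)\,dm\Big|\le M_n\int J\,K_d(\zeta_n)\,dm=M_n\big(2+o(1)\big).$$
The last equality uses $\int J\,dm=2$ for the term $k=0$, and Lemma 5 with $b=J\eta^k$ for the other terms. Hence
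$$\liminf_{n\to\infty} W_n(\rho)\ge\Big(1-\frac1{2d}\Big)\nu S(\rho).$$
Let $d\to\infty$. ∎

## 6. Widom's $L^2$ formulas

Alpan quotes two facts from [7]: the variational description of $\nu$, and the limit (1). We include Widom's arguments in the present notation, so that every statement of [1] is proved here.

**The variational description.** Let $\phi=1/\Psi^{-1}$ be the exterior conformal map, so $\phi'(\infty)=1/c$. Let $R$ be the outer function on $\overline{\mathbb C}\setminus\Gamma$ with $|R|=\omega$ on $\Gamma$ and $R(\infty)=S(\omega)$. In [1], $\nu(\mu_\Gamma)$ is the infimum of $\int(|F_+|^2+|F_-|^2)\,d\mu_\Gamma$ over analytic $F$ such that $F(\infty)=1$ and
$$h=\big(F\sqrt{2\pi R/\phi'}\big)\circ\Psi\in H^2 .$$
On each side of the arc $dm=|\phi'_\pm|\,ds/2\pi$, so the integral equals $\int|h|^2dm$. The constraint $F(\infty)=1$ reads $h(0)=\sqrt{2\pi cS(\omega)}$. The infimum is attained by constant $h$, and equals $2\pi cS(\omega)=\nu$.

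**Proof of (1).** Put $r=p\circ\Psi$. For the polynomials in (6), Lemma 5 removes the cross term, so
$$\int|P_n|^2p\,d\mu_\Gamma\longrightarrow\int\big(|h|^2+|h^*|^2\big)r\,dm=\int|h|^2Jr\,dm .$$
Szegő's theorem on the circle [8, Chapter IV] says that the infimum of the right side, over polynomials $h$ with $h(0)=1$, is $G(Jr)=\nu S(p)$. This gives the upper bound.

For the lower bound, take any $P_n\in\mathcal P_n$. Let $O$ be outer with $|O|^2=Jr$, and put $A_n=w^nP_n(\Psi)O\in H^2$. Since $|P_n(\Psi)|^2r$ is invariant under $\sigma$, we have $\int|A_n|^2dm=2\int|P_n|^2p\,d\mu_\Gamma$. By (3), $\eta=O/(O^*|\sigma'|^{1/2})$ has modulus $1$ a.e., and
$$2O(0)=\int\big(A_n+A_n^*|\sigma'|\big)\,dm=\int A_n\big(1+|\sigma'|^{1/2}\,\bar\eta\,\xi^{-n}\big)\,dm .$$
By Lemma 5, the last factor has squared $L^2$ norm $2+o(1)$. The Cauchy–Schwarz inequality now gives
$$\nu S(p)=O(0)^2\le(1+o(1))\int|P_n|^2p\,d\mu_\Gamma ,$$
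where the $o(1)$ does not depend on the choice of $P_n$. ∎
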